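\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\indi}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title[Fourier dimension of Mandelbrot cascades]{A short proof of the Fourier dimension formula\\ for Mandelbrot cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the formula of Chen, Han, Qiu and Wang for the Fourier dimension of the Mandelbrot canonical cascade measure. The lower bound comes from applying a Salem--Zygmund inequality to one trigonometric polynomial per generation. The upper bound comes from the fact that the Riesz energy of the cascade is a supersolution of a smoothing equation. Each bound takes about a page, and neither is split into regimes. The proof works in every base and assumes only the Kahane--Peyri\`ere condition on the weight.
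\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Mandelbrot \cite{M74} proposed the canonical cascades as a model for the dissipation of energy in turbulence. The model is specified by an integer $b\ge2$ and a non-constant random weight $W\ge0$ with $\E[W]=1$. It produces a random measure $\mu_\infty$ on $[0,1]$, whose construction is recalled in \S\ref{sec-cascade}. Kahane and Peyri\`ere \cite{KP76} showed that $\PP(\mu_\infty\ne0)>0$ exactly when
\begin{equation}\label{KP}
D_H:=1-\E[W\log_bW]>0 .
\end{equation}

\medskip
\noindent\textbf{The Mandelbrot--Kahane problem.}
Mandelbrot \cite{M76}, and later Kahane \cite{K93}, asked for the rate of decay of $\widehat\mu_\infty(\zeta)=\int e^{-2\pi i\zeta x}\,d\mu_\infty(x)$, that is, for the value of
\[
\dim_F(\mu_\infty):=\sup\big\{s\in[0,1]:\ |\widehat\mu_\infty(\zeta)|^2=O(|\zeta|^{-s})\text{ as }|\zeta|\to\infty\big\}.
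\]
The answer was found in 2024 by Chen, Han, Qiu and Wang \cite{CHQW} for weights with moments of all orders, and independently by Chen, Li and Suomala \cite{CLS} for weights with light tails. To state it, put
\begin{equation}\label{def-D}
\tau(p):=p-1-\log_b\E[W^p\indi_{W>0}]\quad(p\ge0),
\qquad
D:=\sup_{1\le p\le2}\frac{2\tau(p)}{p},
\end{equation}
with $\tau(p)=-\infty$ when the moment is infinite. Since $\tau(1)=0$, we have $D\ge0$.

\begin{theorem}[Exact Fourier dimension]\label{thm-main}
Suppose that $\E[W\log W]<\log b$. Then
\[
\dim_F(\mu_\infty)=D\qquad\text{almost surely on }\{\mu_\infty\ne0\}.
\]
If moreover $\E[W^t]<\infty$ for all $t>0$, then $0<D<1$ and, with $W^{(2)}=W^2/\E[W^2]$,
\begin{equation}\label{DF}
D=\begin{cases}
\displaystyle 1-\frac{\log\E[W^2]}{\log b}&\text{if }\E[W^{(2)}\log W^{(2)}]\le\log b,\\[3mm]
\displaystyle 1-\inf_{1/2\le t\le1}\frac{\log\E[b^{1-t}W^{2t}]}{t\log b}&\text{if }\E[W^{(2)}\log W^{(2)}]>\log b.
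\end{cases}
\end{equation}
\end{theorem}

\begin{remark*}
The right side of \eqref{DF} is the number $D_F$ of \cite{CHQW}. Thus Theorem~\ref{thm-main} contains \cite[Theorem~1.1]{CHQW}, without the assumption made there in the second case that $\log W$ is non-lattice. For $b=2$, the formula under \eqref{KP} alone is due to Cai, Cheng, Fang, Li, Qu and Xiao \cite{Cai}, who refer to a companion paper for other bases. The contribution of the present paper is the proof.
\end{remark*}

\subsection{Main ingredients: Salem--Zygmund and the smoothing transform}
The theorem follows from two independent propositions. Apart from the definition of $\mu_\infty$ and basic measure theory, their proofs and the deduction of the theorem use only two textbook facts: Khintchine's inequality and the Fourier formula for Riesz energies.

\medskip
\noindent\textbf{Part 1. Random trigonometric polynomials.}
The $n$-th martingale increment of $\widehat\mu_\infty$ is a fixed decaying function times a random trigonometric polynomial. After symmetrization, the supremum of this polynomial is controlled by the $p$-th moment of $W$ alone. Summing over $n$ gives the following bound, at all real frequencies at once.

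\begin{proposition}\label{prop-lower}
If $1<p\le2$ and $0<\alpha<\tau(p)/p$, then
\[
\E\Big[\Big(\sup_{\zeta\in\R}|\zeta|^{\alpha}|\widehat\mu_\infty(\zeta)|\Big)^p\Big]<\infty .
\]
\end{proposition}

In particular, this is a direct proof of the maximal inequality that is obtained in \cite[\S1.2]{CHQW} through $\ell^q$-valued martingales.

\medskip
\noindent\textbf{Part 2. The energy as a supersolution.}
Fourier decay makes the Riesz energy
\[
\En_s(\nu):=\iint|x-y|^{-s}\,d\nu(x)\,d\nu(y)
\]
finite. By self-similarity, $\En_s(\mu_\infty)$ dominates a weighted sum of $b$ independent copies of itself. A finite non-zero random variable can do so only if the weights are small, and the resulting constraint is exactly $s\le D$.

\begin{proposition}\label{prop-upper}
Suppose that \eqref{KP} holds and that $D<s<1$. Then $\En_s(\mu_\infty)=\infty$ almost surely on $\{\mu_\infty\ne0\}$.
\end{proposition}

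\subsection{Literature review}
\emph{Lower bounds.} The proof in \cite{CHQW} rests on inequalities for martingales in Banach spaces. Lin, Qiu and Tan \cite{LQT} developed this into a general method, based on Pisier's martingale type inequality and a Littlewood--Paley type decomposition. The proof in \cite{CLS} follows the treatment of fractal percolation by Shmerkin and Suomala \cite{SS}. It applies Bernstein's concentration inequality to each increment on a grid of frequencies, and uses the almost sure growth rate of the square sums of the cascade. Ryou and Suomala \cite{RS} extended this to weights with all moments by means of a truncated concentration inequality. The proof in \cite{Cai} uses an $\ell^r$-valued contraction and an iteration on dense frequency grids. For Gaussian multiplicative chaos, a simplified argument was given by Orsoni and Verreault \cite{OV}.

Part 1 is closest to \cite{SS,CLS}, from which we take the generation-by-generation estimate and the use of periodicity in the frequency. The idea of pairing a low moment $p\le2$ with a large auxiliary exponent $q$ comes from \cite{CHQW}. Lemma~\ref{lem-SZ} is a weak, symmetrized form of the inequality of Salem and Zygmund \cite{SZ}; see also \cite[Chapter~6]{K85}. It replaces the vector-valued martingale theory, the tail assumptions and the asymptotics of square sums.

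\emph{Upper bounds.} In \cite{CHQW} the upper bound is deduced from three limit theorems for $\widehat\mu_\infty(b^n)$, which rely on the Seneta--Heyde norming and on the extremal process of a branching random walk. The papers \cite{CLS,RS} bound $\dim_F$ by the correlation dimension, whose value comes from multifractal analysis \cite{Mol,BG}. In \cite{Cai} the energy dimension is computed from dyadic square sums, by a block growth argument and an amplification along the surviving tree.

Part 2 also passes through the energy, but uses only the first generation of the tree. Lemma~\ref{lem-smooth} is the version for inequalities of a known necessary condition for the smoothing transform to have a fixed point. That condition is due to Durrett and Liggett \cite{DL}; see \cite{Liu,ABM,AM} for extensions. The use of Laplace transforms and their ratios near the origin is taken from this literature. We include a full proof, which ends with a standard averaging over long intervals.

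\subsection{Organization of the paper}
Definitions and the two textbook facts are collected in \S\ref{sec-pre}. Propositions~\ref{prop-lower} and~\ref{prop-upper} are proved in \S\ref{sec-lower} and \S\ref{sec-upper}. The elementary properties of $D$ are checked in \S\ref{sec-final}, where Theorem~\ref{thm-main} is deduced.

\section{Preliminaries}\label{sec-pre}

\subsection{The cascade measure}\label{sec-cascade}
Let $\Ab=\{0,\dots,b-1\}$, and attach an independent copy $W(u)$ of $W$ to every non-empty finite word $u$ over $\Ab$. For $u=u_1\cdots u_n$ write $|u|=n$ and
\[
X(u)=b^{-n}\prod_{j=1}^nW(u_1\cdots u_j),\qquad
k(u)=\sum_{j=1}^nu_jb^{n-j},\qquad
I_u=\Big[\frac{k(u)}{b^n},\frac{k(u)+1}{b^n}\Big).
\]
Let $\mu_0$ be Lebesgue measure on $[0,1]$, and for $n\ge1$ let
\[
\mu_n(dx)=\sum_{|u|=n}X(u)\,b^n\indi_{I_u}(x)\,dx .
\]
Write $\E_n$ for conditional expectation given the weights $W(u)$ with $|u|\le n$. Then $\E_{n-1}[\mu_n]=\mu_{n-1}$. Almost surely this positive martingale converges weakly, and $\mu_\infty$ is by definition its limit.

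Let $S_j(x)=(x+j)/b$, and let $\mu_n^{(j)}$ be built in the same way from the weights $W(ju)$, $|u|\ge1$. Then $\mu_{n+1}=\sum_jb^{-1}W(j)\,(S_j)_*\mu_n^{(j)}$. Letting $n\to\infty$ gives
\begin{equation}\label{selfsim}
\mu_\infty=\sum_{j\in\Ab}\frac{W(j)}{b}\,(S_j)_*\mu_\infty^{(j)},
\end{equation}
where the $\mu_\infty^{(j)}$ are copies of $\mu_\infty$, independent of each other and of $(W(j))_{j\in\Ab}$.

\subsection{Two standard facts}
Khintchine's inequality says that for $q\ge2$ there is $K_q<\infty$ such that
\begin{equation}\label{khintchine}
\Big(\E\Big|\sum_k\epsilon_kc_k\Big|^q\Big)^{1/q}\le K_q\Big(\sum_k|c_k|^2\Big)^{1/2}
\end{equation}
for every finite complex sequence $(c_k)$, where the $\epsilon_k$ are independent uniform signs.

For $0<s<1$ and every finite positive measure $\nu$ on $[0,1]$, one has $\En_s(\nu)=c_s\int_\R|\widehat\nu(\zeta)|^2|\zeta|^{s-1}\,d\zeta$ with $0<c_s<\infty$ \cite[Theorem~3.10]{Mat}. Hence
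\begin{equation}\label{energy}
\En_s(\nu)=\infty\quad\Longrightarrow\quad\dim_F(\nu)\le s .
\end{equation}

\section{Lower bound of the Fourier dimension}\label{sec-lower}

\subsection{A Salem--Zygmund inequality}
Write $e_k(\theta)=e^{-2\pi ik\theta}$, and let $\|\cdot\|_\infty$ be the supremum over $\theta\in\R$.

\begin{lemma}\label{lem-SZ}
For every $\varepsilon>0$ there is $C_\varepsilon<\infty$ with the following property. If $1\le p\le2$ and $A_0,\dots,A_{N-1}$ are independent real random variables in $L^p$, then
\[
\E\Big\|\sum_{k=0}^{N-1}(A_k-\E[A_k])\,e_k\Big\|_\infty^p\le(C_\varepsilon N^{\varepsilon})^p\sum_{k=0}^{N-1}\E|A_k|^p .
\]
\end{lemma}

\begin{proof}
Let $(A_k')$ be an independent copy of $(A_k)$, and let $(\epsilon_k)$ be uniform signs independent of each other and of both sequences. By Jensen's inequality and the symmetry of $A_k-A_k'$, the left side is at most
\[
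\E\Big\|\sum_k(A_k-A_k')e_k\Big\|_\infty^p
=\E\Big\|\sum_k\epsilon_k(A_k-A_k')e_k\Big\|_\infty^p
\le2^p\,\E\|R\|_\infty^p,
\]
where $R=\sum_k\epsilon_kA_ke_k$. Put $\sigma=(\sum_kA_k^2)^{1/2}$. The function $R$ is $1$-periodic and $\|R'\|_\infty\le2\pi N^2\sigma$. So, with $q=\max(2,2/\varepsilon)$,
\[
\|R\|_\infty\le2\pi\sigma+\Big(\sum_{0\le j<N^2}|R(j/N^2)|^q\Big)^{1/q}.
\]
Let $\E_\epsilon$ denote expectation over the signs only. By \eqref{khintchine},
\[
\big(\E_\epsilon\|R\|_\infty^p\big)^{1/p}\le\big(\E_\epsilon\|R\|_\infty^q\big)^{1/q}\le(2\pi+K_qN^{2/q})\,\sigma .
\]
Since $2/q\le\varepsilon$ and $\sigma^p\le\sum_k|A_k|^p$, the lemma follows by taking $p$-th powers and expectations.
\end{proof}

\subsection{Proof of Proposition \ref{prop-lower}}
For $|u|=n$, the Fourier transform of $b^n\indi_{I_u}$ at $\zeta$ is $\widehat\mu_0(\zeta/b^n)\,e_{k(u)}(\zeta/b^n)$. Since $\mu_{n-1}=\E_{n-1}[\mu_n]$, it follows that
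\[
\widehat\mu_n(\zeta)-\widehat\mu_{n-1}(\zeta)=\widehat\mu_0(\zeta/b^n)\,P_n(\zeta/b^n),
\qquad
P_n:=\sum_{|u|=n}\big(X(u)-\E_{n-1}[X(u)]\big)\,e_{k(u)} .
\]
We have $0<\alpha<\tau(p)/p<1$, and hence $|\widehat\mu_0(\theta)|\le\min(1,|\theta|^{-1})\le|\theta|^{-\alpha}$. Summing over $n$, we get almost surely
\begin{equation}\label{series}
\sup_{\zeta\in\R}|\zeta|^\alpha|\widehat\mu_\infty(\zeta)|\le1+\sum_{n\ge1}b^{n\alpha}\|P_n\|_\infty .
\end{equation}
Given the first $n-1$ generations, the variables $X(u)$ with $|u|=n$ are independent. Apply Lemma~\ref{lem-SZ} conditionally, with $N=b^n$, and take expectations:
\[
\E\|P_n\|_\infty^p\le(C_\varepsilon b^{n\varepsilon})^p\sum_{|u|=n}\E[X(u)^p]=(C_\varepsilon b^{n\varepsilon})^p\,b^{-n\tau(p)} .
\]
The $n$-th term of the series in \eqref{series} therefore has $L^p(\PP)$-norm at most $C_\varepsilon b^{n(\alpha+\varepsilon-\tau(p)/p)}$. These norms are summable when $\varepsilon<\tau(p)/p-\alpha$. \qed

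\section{Upper bound of the Fourier dimension}\label{sec-upper}

\subsection{Supersolutions of the smoothing equation}

\begin{lemma}\label{lem-smooth}
Let $T$ and $Z$ be random variables with values in $[0,\infty)$ such that $\PP(Z>0)>0$. Suppose that
\[
Z\ge\sum_{j\in\Ab}T_jZ_j ,
\]
where the $T_j$ are copies of $T$, the $Z_j$ are copies of $Z$, and these $2b$ variables are independent. Then $b\,\E[T^t\indi_{T>0}]\le1$ for some $t\in[0,1]$.
\end{lemma}

\begin{proof}
Let $h(\lambda)=1-\E[e^{-\lambda Z}]$ for $\lambda\ge0$. This function is concave and increasing, $h(0+)=h(0)=0$, and $0<h(\lambda)<1$ for $\lambda>0$. The hypothesis gives
\[
1-h(\lambda)\le\big(1-\E[h(\lambda T)]\big)^b\le e^{-b\,\E[h(\lambda T)]}.
\]
Since $-\log(1-h)\le h/(1-h)$, we obtain
\begin{equation}\label{ratio}
b\,\E\Big[\frac{h(\lambda T)}{h(\lambda)}\Big]\le\frac1{1-h(\lambda)}\qquad(\lambda>0).
\end{equation}

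We now average \eqref{ratio} on a logarithmic scale. Put $f(y)=-\log h(e^{-y})$. As $h(\lambda)$ increases and $h(\lambda)/\lambda$ decreases, $f$ is increasing and $1$-Lipschitz on $\R$. So there are $L_k\to\infty$ and $t\in[0,1]$ with $f(L_k)/L_k\to t$. For every fixed $a\in\R$,
\[
m_k(a):=\frac1{L_k}\int_0^{L_k}\big(f(y)-f(y-a)\big)\,dy
=\int_{-a}^0\frac{f(L_k+y)-f(y)}{L_k}\,dy\longrightarrow at .
\]
For $\lambda=e^{-y}$ and $T>0$, the ratio in \eqref{ratio} equals $\exp\big(f(y)-f(y-\log T)\big)$. Averaging over $y\in[0,L_k]$ and applying Jensen's inequality to this average, we find
\[
b\,\E\big[e^{m_k(\log T)}\indi_{T>0}\big]\le\frac1{L_k}\int_0^{L_k}\frac{dy}{1-h(e^{-y})} .
\]
The right side tends to $1$, and $e^{m_k(\log T)}\to T^t$ on $\{T>0\}$. Fatou's lemma finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop-upper}}
Fix $s\in(0,1)$ and put $Z=\En_s(\mu_\infty)$, so that $Z=0$ if and only if $\mu_\infty=0$. We assume that $\PP(0<Z<\infty)>0$ and show that $s\le D$.

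\medskip
\noindent\emph{Step 1. The smoothing inequality.}
Insert \eqref{selfsim} into the double integral defining $Z$ and discard the cross terms, which are non-negative. Since $S_j$ divides distances by $b$,
\begin{equation}\label{super}
Z\ge\sum_{j\in\Ab}T_jZ_j,\qquad T_j:=b^{s-2}W(j)^2,\qquad Z_j:=\En_s(\mu_\infty^{(j)}),
\end{equation}
with the convention $0\cdot\infty=0$.

\medskip
\noindent\emph{Step 2. The energy is almost surely finite.}
This is the usual zero--one argument for branching processes. Let
\[
x_0=\PP(Z=0),\qquad x=\PP(Z<\infty),\qquad G(y)=\big(\PP(W=0)+\PP(W>0)\,y\big)^b .
\]
By \eqref{selfsim}, $Z=0$ if and only if, for every $j$, either $W(j)=0$ or $Z_j=0$. Hence $x_0=G(x_0)$. By \eqref{super}, $Z<\infty$ implies that, for every $j$, either $W(j)=0$ or $Z_j<\infty$. Hence $x\le G(x)$. The function $G$ is strictly convex on $[0,1]$ and fixes $x_0$ and $1$, so $G(y)<y$ for $x_0<y<1$. We assumed that $x>x_0$, and therefore $x=1$.

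\medskip
\noindent\emph{Step 3. Identification of the exponent.}
Lemma~\ref{lem-smooth} now applies to \eqref{super}. It gives $p=2t\in[0,2]$ such that $b^{1+(s-2)p/2}\,\E[W^p\indi_{W>0}]\le1$, that is,
\begin{equation}\label{constraint}
sp/2\le\tau(p).
\end{equation}
Jensen's inequality for the probability measure $W\,d\PP$ gives
\[
\E[W^p\indi_{W>0}]=\int_{\{W>0\}}W^{p-1}\,W\,d\PP\ge b^{(p-1)\E[W\log_bW]},
\]
so $\tau(p)\le(p-1)D_H$. As $D_H>0$ and $\tau(p)\ge0$ by \eqref{constraint}, we must have $p\ge1$. Then \eqref{constraint} yields $s\le2\tau(p)/p\le D$. \qed

\section{Proof of Theorem \ref{thm-main}}\label{sec-final}

\subsection{Elementary properties of $D$}

\begin{lemma}\label{lem-D}
Suppose that \eqref{KP} holds. Then $D<1$, and $D>0$ if and only if $\E[W^{1+\delta}]<\infty$ for some $\delta>0$. If $W$ has moments of all orders, then \eqref{DF} holds.
\end{lemma}

\begin{proof}
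For $1\le p\le2$ we have $2\tau(p)/p=2-2/p-2\log_b\|W\|_p$, with $\|W\|_p\ge1$. This is at most $2/3$ for $p\le3/2$, and at most $1-2\log_b\|W\|_{3/2}$ for $p\ge3/2$. Since $W$ is not constant, $\|W\|_{3/2}>1$. Hence $D<1$.

If $\E[W^{1+\delta}]<\infty$ for some $\delta>0$, then $\tau$ has right derivative $D_H>0$ at $1$, so $D>0$. Otherwise $\tau=-\infty$ on $(1,2]$ and $D=0$.

Now let all moments be finite. The substitution $p=2t$ turns \eqref{def-D} into the second expression in \eqref{DF}. It remains to show that $D=\tau(2)$ in the first case. Differentiation gives
\[
2\tau'(2)-\tau(2)=1-\E[W^{(2)}\log_bW^{(2)}],
\]
so in that case $\tau'(2)\ge\tau(2)/2$. By H\"older's inequality $\tau$ is concave. Thus, for $1\le p\le2$,
\[
\tau(p)\le\tau(2)-(2-p)\tau'(2)\le p\,\tau(2)/2 ,
\]
and $D=\tau(2)=1-\log_b\E[W^2]$.
\end{proof}

\subsection{Conclusion}
For each rational $s\in(0,D)$, choose $p\in(1,2]$ with $s/2<\tau(p)/p$. By Proposition~\ref{prop-lower}, almost surely $|\widehat\mu_\infty(\zeta)|^2=O(|\zeta|^{-s})$. Hence $\dim_F(\mu_\infty)\ge D$ almost surely; this is trivial if $D=0$.

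For each rational $s\in(D,1)$, Proposition~\ref{prop-upper} and \eqref{energy} give $\dim_F(\mu_\infty)\le s$ almost surely on $\{\mu_\infty\ne0\}$. Since $D<1$, we may let $s$ decrease to $D$.

The remaining assertions of the theorem are contained in Lemma~\ref{lem-D}. \qed

\end{document}
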